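\documentclass[letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sect}[1]{\par\bigskip\noindent{\bf #1}\par\nobreak\smallskip\noindent\ignorespaces}
\begin{document}

\noindent{\bf\large Basis Glass States without a Separation of Time Scales}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent\textbf{Abstract:}\newline
Gupta and Kob proposed that every state of a glass former is a superposition of a unique set of basis glass states, one for each metabasin of the energy landscape. Existing justifications of such a picture assume separated time scales, which a macroscopic sample with a broad distribution of barriers does not have. We prove a quantitative form of the proposal without this assumption. For any master equation with detailed balance and any observation time $t$, we construct a random partition into metabasins that does not depend on the thermal history. On average, the free energy of any state exceeds that of a superposition of basis glasses by no more than the state dissipates in the time $t$. For most $t$ in a window $[t_1,t_2]$, the errors per particle in internal equilibration and in confinement are of order $1/\ln(t_2/t_1)$ in the thermodynamic limit. This order is optimal. The metabasins are unique to the same accuracy, and their complexity equals a two-time mutual information up to a logarithm of the system size.

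\sect{1. Introduction}
The description of a glass as a liquid caught in one region of its configuration space meets a difficulty as soon as the sample is large. Barriers are broadly distributed, so at any observation time some rearrangements are neither fast nor slow, and in a macroscopic sample one of them is always under way somewhere. It is then not obvious that the region can be defined at all. Gupta and Kob~\cite{GK}, building on the potential energy landscape (PEL)~\cite{Gold} and on broken ergodicity~\cite{Palmer}, proposed that configuration space is tiled by a unique set of metabasins (MBs). Each MB carries a basis glass state, and any liquid or glass is a superposition of these states. They obtained the MBs by switching off transitions above a threshold barrier, and did not estimate the error of this description.

\medskip
In this paper, we show that such a description exists for every master equation with detailed balance, and we determine how accurate it can be. The results are:

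\begin{itemize}
\item Basis glass states exist at every observation time, with explicit errors that hold in and out of equilibrium, Eqs.~(\ref{sup})--(\ref{main}) and (\ref{surv}).
\item Whatever the landscape and the history, the errors per particle are small at most observation times in any wide window, Eq.~(\ref{thermo}).
\item In the liquid, the smallest error attainable by any partition is determined within a factor of two and a logarithm, Eq.~(\ref{two}).
\item Any two accurate partitions agree within their errors, Eq.~(\ref{uniq}).
\item One deterministic partition serves all histories at once, Eq.~(\ref{det}).
\end{itemize}

Metastable states have been constructed from a gap in the relaxation spectrum, a plateau of the evolution operator, or a low temperature limit~\cite{GS,BEGK,AW,MRLG,Kit}. Biroli and Kurchan~\cite{BK} applied the spectral approach to glasses. They stressed that a state must carry a time scale, and that letting the number of states grow with the system is a real obstacle. Partition theorems for graphs need no gap~\cite{KVV,LOT}, but they lose factors that grow with the logarithm of the number of states or clusters, here with the number of particles. Liu et al.~\cite{Liu} showed that aged states typically produce little entropy, and asked when they are close to restricted Boltzmann distributions. Equation~(\ref{age}) gives a per-particle statement of this kind for mixtures. Fraenkel, Kurchan and Levine~\cite{FKL} proposed, for separated time scales, to measure the complexity as the information shared by snapshots. Mutual information is also an established objective for aggregating Markov chains~\cite{agg}.

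Our main tool is the Poisson functional representation of Li and El Gamal~\cite{LE}. The sampling rule (\ref{rule}) and the entropy bound (\ref{compl}) are theirs. Related ideas are the extraction of common information when conditional informations are small~\cite{MMRV}, and the use of correlated sampling to build tilings with small boundaries~\cite{KORW}. Our contribution is to apply the rule to the propagator of the dynamics and to derive from it the theory listed above.

\medskip
Sections 2 and 3 define the landscape, its dynamics and the errors of a partition. Section 4 gives lower bounds on these errors in the liquid. Section 5 treats uniqueness and a sum rule for the aging glass. The basis glass states are constructed in section 6, and their lifetimes are bounded in section 7. Section 8 concludes.

\sect{2. The landscape and its partitions}
We consider $N$ particles at temperature $T$, with $M\ge2$ inherent structures (ISs) $x,y,\dots$. Let $\pi(x)$ be the Boltzmann weight of the basin of $x$, and put
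\[
\Lambda=\max_x\ln[1/\pi(x)]\ \ge\ \ln M .
\]
All bounds below hold at finite size. When we speak of errors per particle, we assume as usual that $\Lambda=O(N)$.

Entropies are in units of the Boltzmann constant $k$. We write $H$ for entropy, $I$ for mutual information, and $D(p\|q)=\sum p\ln(p/q)$, and we use their chain rules, convexity and data processing inequalities freely~\cite{CT}. A state is a distribution $p$ over ISs. Its free energy exceeds that of the liquid by $kT\,D(p\|\pi)$.

A partition $B$ assigns an MB label $\alpha=B(x)$ to each IS. The basis glass $G_\alpha=\pi(\cdot\,|\,\alpha)$ is the Boltzmann distribution restricted to $\alpha$. The superposition that represents $p$ is
\begin{equation}
\Pi p=\sum_\alpha P_\alpha G_\alpha,\qquad P_\alpha=\sum_{x\in\alpha}p(x).
\end{equation}
With $\pi_\alpha$ the equilibrium weight of $\alpha$, the chain rule gives
\begin{equation}
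D(p\|\pi)=\sum_\alpha P_\alpha\ln\frac{P_\alpha}{\pi_\alpha}+D(p\|\Pi p).
\label{chain}
\end{equation}
Thus $kT\,D(p\|\Pi p)$ is exactly the free energy that the superposition misses.

A barrier threshold does not in general give a useful partition. If all elementary barriers are equal, it returns either the whole landscape or the single ISs, whatever bottlenecks the network of transitions may have. We therefore judge partitions by the dynamics.

\sect{3. Dynamics in the landscape}
As in Ref.~\cite{GK}, the system jumps between ISs according to a master equation. The rates $w(x,x')$ from $x$ to $x'$ connect all ISs and obey $\pi(x)w(x,x')=\pi(x')w(x',x)$. The propagator $K_t(x,y)$ is then positive for $t>0$, and we write $K_t^x=K_t(x,\cdot)$. The preparation of the sample enters only through its state $p$ at time $0$, after which the temperature is $T$. Let $X_s$ be the IS occupied at time $s$, let $p_s=pK_s$ be its distribution, and put $B_s=B(X_s)$.

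Fix an observation time $t$. Within this time an MB should equilibrate internally, and its label should stay fixed. The corresponding errors are the \emph{residual} $R$ and the \emph{leak} $L$:
\begin{align}
R&=\sum_xp(x)\,D(K_t^x\|\Pi K_t^x)=D(p_t\|\Pi p_t)+I(X_0;X_t|B_t),\label{R}\\
L&=H(B_t|X_0).\label{L}
\end{align}
A small $R$ means that $p_t$ is a superposition of basis glasses and that only the label remembers the starting point. A small $L$ means that the label is nearly determined by the starting point. Single ISs have $R=0$ and the whole landscape has $L=0$, so the problem is to make both small.

We shall compare these errors with four non-negative quantities that involve no partition. With $f=p/\pi$, they are
\begin{align}
\rho&=\sum_xp(x)\left[D(K_t^x\|\pi)-D(K_{2t}^x\|\pi)\right],\qquad \delta=I(X_t;X_{2t}|X_0),\\
J&=\sum_{x,x'}p(x)\,w(x,x')\,D(K_t^{x'}\|K_t^x),\\
\sigma&=\frac12\sum_{x,x'}\pi(x)\,w(x,x')\,[f(x)-f(x')]\ln\frac{f(x)}{f(x')}.
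\end{align}
We also put $\Gamma=J+\sigma$. Note that $R$, $L$, $\rho$ and $\delta$ are linear in $p$.

To see their meaning, introduce two non-increasing functions of $t$,
\begin{align*}
a_s(t)&=\sum_xp_s(x)D(K_t^x\|\pi)=I(X_s;X_{s+t})+D(p_{s+t}\|\pi),\\
b_v(t)&=I(X_{v-t};X_v),
\end{align*}
with $b_v(t)=0$ for $t>v$. For the state $p_s$ of age $s$ one has
\begin{equation}
\begin{aligned}
\rho&=a_s(t)-a_s(2t), &\qquad \delta&=b_{s+2t}(t)-b_{s+2t}(2t),\\
\sigma&=-\frac{d}{ds}D(p_s\|\pi), & J&=-b_{s+t}'(t).
\end{aligned}
\label{ident}
\end{equation}
The identity for $\rho$ is its definition, that for $\delta$ follows from the Markov property, and $\sigma$ is the usual entropy production rate. For $J$, the Markov property gives, with $v=s+t$,
\[
b_v(t-u)-b_v(t)=\sum_{x,x'}p_s(x)K_u(x,x')\,D(K_{t-u}^{x'}\|K_t^x).
\]
As $u\to0$, the terms with $x'=x$ are $O(u^2)$ and the others add up to $uJ+o(u)$.

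\sect{4. The liquid state}
In the liquid $p=\pi$, and everything is expressed through $I(t)=I(X_0;X_t)$. Equation~(\ref{ident}) becomes
\begin{equation}
\rho=\delta=\Delta(t)\equiv I(t)-I(2t),\qquad \Gamma=-I'(t).
\end{equation}
Thus $\Delta$ is the information lost when the observation time is doubled. Since $I(t)$ falls from the configurational entropy $H(\pi)$ to zero,
\begin{equation}
\int_0^\infty\Delta(t)\,\frac{dt}{t}=H(\pi)\ln2 .
\end{equation}
Over any ten decades of time, for example, the mean of $\Delta$ is at most about $3\%$ of the configurational entropy.

\emph{Every partition of the liquid obeys}
\begin{equation}
R+L\ \ge\ \Delta(t).
\label{lower}
\end{equation}
Indeed, Eq.~(\ref{R}) gives $I(t)=R+I(X_0;B_t)$, and
\[
I(X_0;B_t)\le I(X_0;B_t,X_{2t})\le I(2t)+H(B_t|X_{2t}).
\]
The last term equals $L$ by time reversal.

\medskip
A stronger bound holds for $N$ identical, independent, symmetric two-level systems. Let $q<1/2$ be the probability that one of them is found flipped after the time $t$. Write $h$ for the binary entropy and $r*q=r(1-q)+q(1-r)$, so that $\Delta=N[h(q*q)-h(q)]$. Take any partition, possibly drawn at random independently of the trajectory, and let $\E$ denote the average over the draw. Since $H(X_0)=H(X_t)$,
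\[
R=H(X_0|B_t)-Nh(q),\qquad L=H(X_0|B_t)-H(X_t|B_t).
\]
Define $r\in[0,1/2]$ by $\E H(X_t|B_t)=Nh(r)$. The Wyner--Ziv inequality~\cite{WZ} states that $N$ bits of conditional entropy $Nh(r)$, after independent flips of probability $q$, have conditional entropy at least $Nh(r*q)$. Here $X_0$ is obtained from $X_t$ by such flips, so
\[
\E R\ge N[h(r*q)-h(q)],\qquad \E L\ge N[h(r*q)-h(r)].
\]
The first bracket increases with $r$. The second decreases, because it is the information that a bit of bias $q$ sends through a channel with error probability $r$. The two are equal at $r=q$. Hence, for this system,
\begin{equation}
\max(\E R,\E L)\ \ge\ \Delta(t).
\label{sharp}
\end{equation}

Now give the two-level systems a flat distribution of barriers, so that their relaxation times are evenly spaced in logarithm over $[t_1,t_2]$. Put $\ell=\ln(t_2/t_1)$, with $1\le\ell\ll N$. The spectrum has no gap in this window. For each $t$ in it, of order $N/\ell$ systems have a relaxation time in $[t/2,2t]$, and each adds at least a fixed positive amount to $\Delta$. By Eq.~(\ref{lower}), there is a constant $c>0$ such that
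\begin{equation}
R+L\ \ge\ cN/\ell\qquad\text{for every partition and every }t\in[t_1,t_2].
\label{flat}
\end{equation}
Extensive errors are therefore unavoidable. A general theory can at best make them small per particle, and we shall see that the order $1/\ell$ is always reached.

\sect{5. The glassy state}
From now on $p$ is arbitrary. It may be the result of any cooling schedule, and need not have a single fictive temperature.

We first settle uniqueness. The quantity $H(B_t|B'_t)+H(B'_t|B_t)$ is a distance between partitions, which vanishes only if they coincide. \emph{Any two partitions $B,B'$, with errors $R,L$ and $R',L'$, obey}
\begin{equation}
H(B_t|B'_t)+H(B'_t|B_t)\ \le\ R+L+R'+L'.
\label{uniq}
\end{equation}
To see this, write
\[
H(B'_t|B_t)=H(B'_t|B_t,X_0)+I(X_0;B'_t|B_t)\le L'+I(X_0;X_t|B_t)\le L'+R,
\]
and exchange the two partitions.

The complexity $H(B_t)$ is the entropy that Ref.~\cite{GK} counts as lost at the glass transition. It equals $L+I(X_0;X_t)-I(X_0;X_t|B_t)$, so that
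\begin{equation}
-R\ \le\ H(B_t)-I(X_0;X_t)\ \le\ L .
\label{same}
\end{equation}
All accurate partitions therefore have the same complexity. In the liquid, Eq.~(\ref{same}) also shows that one partition can be accurate at two observation times only if $I(t)$ is nearly equal at both. In general the MBs must depend on $t$.

\medskip
Next we show that $\rho$, $\delta$ and $t\Gamma$ are usually small in an aging glass. Let $W=D(p\|\pi)\le\Lambda$ be the initial excess free energy in units of $kT$. Choose $0<t_1<t_2\le t_w$ and put $\ell=\ln(t_2/t_1)$. Let $\langle\cdot\rangle$ denote the average over ages $s$ uniform in $[0,t_w]$ and over $\ln t$ uniform in $[\ln t_1,\ln t_2]$, with all quantities evaluated in the state $p_s$. \emph{For every landscape and every history,}
\begin{equation}
\langle\rho+\delta+t\Gamma\rangle\ \le\ \frac{5\ln M+3Wt_2/t_w}{\ell}.
\label{sum}
\end{equation}

The proof uses Eq.~(\ref{ident}) and the fact that a non-increasing function $a$ satisfies
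\[
\int_{t_1}^{t_2}[a(t)-a(2t)]\frac{dt}t=\int_{t_1}^{2t_1}a\,\frac{dt}t-\int_{t_2}^{2t_2}a\,\frac{dt}t\le[a(0)-a(2t_2)]\ln2 .
\]
\begin{itemize}
\item One has $a_s(0)-a_s(2t_2)\le\ln M+D(p_s\|\pi)-D(p_{s+2t_2}\|\pi)$. The integral of the last difference over $s$ is at most $2t_2W$. Hence $\ell\langle\rho\rangle\le(\ln M+2Wt_2/t_w)\ln2$.
\item For $\delta$, change variable from $s$ to $v=s+2t$. The integrand is non-negative, so the range of $v$ can be enlarged to $[0,3t_w]$. Since $0\le b_v\le\ln M$, this gives $\ell\langle\delta\rangle\le3\ln2\,\ln M$.
\item For $J$, use $v=s+t\le2t_w$. The integral of $-b'_v$ over $0<t<v$ is at most $\ln M$, so $\ell\langle tJ\rangle\le2\ln M$.
\item Since $\int\sigma\,ds\le W$, one has $\ell\langle t\sigma\rangle\le Wt_2/t_w$.
\end{itemize}
The four bounds add up to less than the right hand side of Eq.~(\ref{sum}).

\sect{6. Basis glass states and real glasses}
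We now construct the MBs. Attach to each IS $y$ an independent Poisson process of unit rate on $(0,\infty)$. Call the collection of all points $i=(y_i,e_i)$ the \emph{field}. Seen from an IS $x$, the point $i$ has an arrival time $\tau_i(x)$, and $x$ is labelled by the point that arrives first:
\begin{equation}
\tau_i(x)=\frac{e_i}{K_t(x,y_i)},\qquad B(x)=y_i\ \text{ for the $i$ that minimizes }\tau_i(x).
\label{rule}
\end{equation}
Only the lowest point attached to a given $y$ can arrive first, so each MB corresponds to one point. The field is drawn once and is common to all $x$, which makes ISs with similar futures likely to share a label. Each field gives an exact tiling of configuration space, and the state $p$ plays no part in it. From here on, $\E$ is the average over the field.

Let $g(z)=z+\ln(1+z)+3$. Our main result is that \emph{for every landscape, every $T$ and $t$, and every state $p$,}
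\begin{gather}
\E D(p\|\Pi p)\ \le\ D(p\|\pi)-D(p_t\|\pi),\label{sup}\\
I(X_0;X_t)\ \le\ \E H(B_0)\ \le\ g\big(I(X_0;X_t)\big),\label{compl}\\
\E R\le\rho,\qquad \E L\le g(\delta).\label{main}
\end{gather}

The proof rests on the superposition property of Poisson processes. For fixed $x$, the arrival times form a Poisson process of unit rate. The ISs $y_i$ carried by successive arrivals are independent samples of $K_t^x$, independent also of the times. In particular, $B(x)=y$ with probability $K_t(x,y)$.

It follows that $\E P_\alpha=p_t(\alpha)$ and $\E\pi_\alpha=\pi(\alpha)$, where on the right the label $\alpha$ is read as an IS. By joint convexity, the mean of the first term on the right of Eq.~(\ref{chain}) is at least $D(p_t\|\pi)$. This proves Eq.~(\ref{sup}).

For Eq.~(\ref{compl}) we give a short version of the argument of Ref.~\cite{LE}. Write $I=I(X_0;X_t)$ and denote the field by $Z$. Averaged over $Z$, the pair $(X_0,B_0)$ has the law of $(X_0,X_t)$. Since $Z$ is independent of $X_0$, we get $\E H(B_0)=I(X_0;B_0,Z)\ge I$.

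For the upper bound, order the points by $e_i/p_t(y_i)$. Let $n$ be the rank, in this order, of the first arrival at $x=X_0$. Suppose that this arrival carries $y$ and occurs at time $\tau$. The other points are then a Poisson process restricted to later arrivals, so the mean number of them with lower rank is at most $\tau K_t(x,y)/p_t(y)$. As $\tau$ has mean one, Jensen's inequality gives
\[
\overline{\ln n}\le\overline{\ln[1+K_t(x,y)/p_t(y)]}=I+\overline{\ln[1+p_t(y)/K_t(x,y)]}\le I+\ln2\equiv\kappa ,
\]
where the bar averages over both $X_0$ and $Z$. For a given field, $n$ determines $B_0$. Apply Gibbs' inequality with trial weights $n^{-1-1/\kappa}$, whose sum is at most $1+\kappa$. This yields
\[
\E H(B_0)\le\kappa+1+\ln(1+\kappa)\le g(I).
\]

Finally, apply Eqs.~(\ref{sup}) and (\ref{compl}) to the state $K_t^x$ and average over $x$ with weights $p(x)$. Since $g$ is concave, this gives Eq.~(\ref{main}) and completes the proof.

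\medskip
There are three immediate consequences. In the liquid, Eqs.~(\ref{lower}) and (\ref{main}) give
\begin{equation}
\Delta\ \le\ \min_{\text{partitions}}(R+L)\ \le\ 2\Delta+\ln(1+\Delta)+3 .
\label{two}
\end{equation}
A partition with small errors per particle thus exists if and only if $\Delta/N$ is small. By Eq.~(\ref{sharp}), no construction can lower the leading coefficients of both bounds in Eq.~(\ref{main}).

For an arbitrary glass, Eqs.~(\ref{sum}) and (\ref{main}) give
\begin{equation}
\langle\E R+\E L+t\Gamma\rangle\ \le\ \frac{5\ln M+3Wt_2/t_w}{\ln(t_2/t_1)}+\ln(1+\ln M)+3 .
\label{thermo}
\end{equation}
Per particle this is $O(1/\ell)+O(N^{-1}\ln N)$, which matches the lower bound (\ref{flat}). The errors are non-negative, so Markov's inequality turns Eq.~(\ref{thermo}) into a statement about most fields, ages and observation times.

The superposition property alone needs no average over $t$. Integrating Eq.~(\ref{sup}) over the age gives
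\begin{equation}
\int_0^\infty\E D(p_s\|\Pi p_s)\,ds\ \le\ tW .
\label{age}
\end{equation}
During an aging experiment of length $t_w$, the superposition misses on average at most a fraction $t/t_w$ of the initial excess free energy.

\medskip
So far, the exceptional fields could depend on the history. This can be removed at the cost of larger constants. Put $A=1+\Lambda$. \emph{For every $t$ there is one deterministic partition $B^*$ such that, for all states $p$ simultaneously,}
\begin{equation}
L^*\le4\delta+9\ln A+18,\qquad R^*\le2\rho+4\delta+9\ln A+22 .
\label{det}
\end{equation}

By linearity it suffices to treat each starting IS $x$, which we indicate by a subscript. Draw $m$ independent fields, with $m$ even and $A^3\le m\le2A^3$. Both $R_x$ and $L_x$ lie in $[0,\Lambda]$. By Hoeffding's inequality, the average of either over the $m$ fields exceeds its mean by more than one with probability at most $e^{-2m/\Lambda^2}<1/(2M)$. We can therefore fix $m$ partitions whose averages obey, for all $x$,
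\[
\bar R_x\le\rho_x+1,\qquad \bar L_x\le\delta_x+\ln A+4 .
\]
Let $C_j(y)$ be the MB containing $y$ in the $j$-th partition. Independently for each $y$, choose $j(y)$ uniformly among the $m/2$ indices with the smallest $\pi(C_j(y))$. Define $B^*(y)$ to be the pair $(j(y),C_{j(y)}(y))$.

Fix $x$ and put $q=K_t^x$. Gibbs' inequality, with trial probability $q(C)/m$ for the label $(j,C)$, gives
\[
L_x^*\le\ln m+\sum_yq(y)\ln\frac1{q(C_{j(y)}(y))}.
\]
Each logarithm in the sum is at most $\ln[1/q(y)]$. The terms with $q(y)>A^{-2}$ therefore add up to at most $2\ln A$. The other terms are independent, and they lie in $[0,1/A]$ because $z\ln(1/z)\le\sqrt z$. Their sum $S$ has mean at most $2\bar L_x$. Since $e^z\le1+2z$ on $[0,1]$, the mean of $e^{AS}$ is at most $e^{4A\bar L_x}$. Hence $S>4\bar L_x+1$ has probability at most $e^{-A}<1/M$. Some choice of the $j(y)$ thus gives $L^*_x\le4\bar L_x+5\ln A+2$ for all $x$, which is the first bound.

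For the second, put $z_j(y)=\ln[q(y)\pi(C_j(y))/\pi(y)]$, and let a subscript $+$ denote the positive part. The MB of $y$ in $B^*$ is contained in $C_{j(y)}(y)$, and at least half of the indices $j$ have $z_j(y)\ge z_{j(y)}(y)$. Therefore
\[
R_x^*-L_x^*\le\sum_yq(y)z_{j(y)}(y)\le\frac2m\sum_j\sum_yq(y)z_j(y)_+\le2(\bar R_x+1).
\]
The last step uses $z_j\le\ln(q/\Pi_jq)$ and the inequality $\sum q\,[\ln(q/q')]_+\le D(q\|q')+1$, valid for any distribution $q'$. This proves Eq.~(\ref{det}).

\sect{7. Structural relaxation in the glass state}
The leak compares only two instants. We now show that the MBs of Eq.~(\ref{rule}) also confine whole trajectories. A macroscopic sample can start to rearrange anywhere, so escape rates are extensive. As in the theory of Penrose and Lebowitz~\cite{PL}, it is the rate per particle that must be small.

Let $Q_\alpha(u)$ be the probability that a trajectory started from $p(\cdot\,|\,\alpha)$ makes no inter-MB transition up to time $u$. \emph{For every state $p$ and every $0<\eta<1$,}
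\begin{equation}
Q_\alpha(u)\ \ge\ \tfrac12\exp(-6\Gamma u/\eta^3)\qquad\text{for all }u\ge0,
\label{surv}
\end{equation}
\emph{except on a set of MBs whose total weight $\sum P_\alpha$ has mean at most $6\eta$.} By Eq.~(\ref{sum}), at fixed $\eta$ the escape rate per particle is typically $O(1/(t\ell))$. In the liquid it is at most of order $|I'(t)|/N$.

For the proof we may assume that $\Gamma$ is finite. Define the margin of the point $i$ at $x$ by
\[
\mu_i(x)=\Big(1-\sqrt{\tau_i(x)/\textstyle\min_{j\ne i}\tau_j(x)}\Big)_+ .
\]
It vanishes unless $i$ arrives first. The ratio of the first two arrival times of a Poisson process is uniform on $[0,1]$. So the margin of the first arrival is below $\eta$ with probability at most $2\eta$.

We first show that the margins vary slowly:
\begin{equation}
\E\sum_i[\mu_i(x)-\mu_i(x')]^2\le6\,D(K_t^{x'}\|K_t^x).
\label{margin}
\end{equation}
Put $r_i=[K_t(x',y_i)/K_t(x,y_i)]^{1/2}$, and suppose that $\mu_i(x)>\mu_i(x')$. Then $i$ arrives first at $x$. Let $j$ be the earliest point other than $i$ at $x'$, which is the first or the second arrival there. With $\theta=[\tau_i(x')/\tau_j(x')]^{1/2}$, we have $\mu_i(x')=1-\min(1,\theta)$ and $\mu_i(x)\le1-\theta r_i/r_j$. Hence
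\[
\mu_i(x)-\mu_i(x')\le(1-r_i/r_j)_+\le(1-r_i)_++(1-1/r_j)_+ .
\]
Square this inequality, and bound the term in $j$ by the sum over the first two arrivals at $x'$. The IS carried by $i$ has law $K_t^x$, and those carried by the two arrivals have law $K_t^{x'}$. It follows that
\[
\E\sum_i[\mu_i(x)-\mu_i(x')]_+^2\le2d(x,x')+4d(x',x),
\]
where $d(x,x')=\sum_y\big(\sqrt{K_t(x,y)}-\sqrt{K_t(x',y)}\big)_+^2$. Add the same bound with $x$ and $x'$ exchanged. Equation~(\ref{margin}) then follows from the standard inequality $\sum(\sqrt q-\sqrt{q'})^2\le D(q'\|q)$.

Next we build one trial function for each MB. Let $\phi_\alpha=\min(1,\mu_\alpha/\eta)$ and $\psi_\alpha=\sqrt f\,\phi_\alpha$, which vanishes outside $\alpha$. Let
\[
\mathcal D(\psi)=\frac12\sum_{x,x'}\pi(x)w(x,x')[\psi(x)-\psi(x')]^2
\]
be the Dirichlet form. One has
\[
[\psi_\alpha(x)-\psi_\alpha(x')]^2\le2f(x)[\phi_\alpha(x)-\phi_\alpha(x')]^2+2\phi_\alpha(x')^2\big[\sqrt{f(x)}-\sqrt{f(x')}\big]^2 .
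\]
Also $\sum_\alpha\phi_\alpha^2\le1$, and $4\mathcal D(\sqrt f)\le\sigma$ because $4(\sqrt a-\sqrt b)^2\le(a-b)\ln(a/b)$. With Eq.~(\ref{margin}), this gives
\begin{equation}
\E\sum_\alpha\mathcal D(\psi_\alpha)\le6J/\eta^2+\sigma/2\le6\Gamma/\eta^2 .
\label{energy}
\end{equation}

Let $K_u^{(\alpha)}$ be the propagator killed on leaving $\alpha$. It is symmetric for the scalar product $(\cdot,\cdot)$ with weight $\pi$. Put $n_\alpha=(\psi_\alpha,\psi_\alpha)\le P_\alpha$. Then
\begin{equation}
P_\alpha Q_\alpha(u)\ge(\psi_\alpha^2,K_u^{(\alpha)}1)\ge(\psi_\alpha,K_u^{(\alpha)}\psi_\alpha)\ge n_\alpha e^{-u\mathcal D(\psi_\alpha)/n_\alpha}.
\label{kill}
\end{equation}
The first step uses $f\ge\psi_\alpha^2$. The second uses symmetry and $\psi(x)^2+\psi(x')^2\ge2\psi(x)\psi(x')$. The third is Jensen's inequality in the eigenbasis of the killed dynamics.

The MBs with $n_\alpha<P_\alpha/2$ have total weight at most $2\sum_\alpha(P_\alpha-n_\alpha)$, whose mean is at most $4\eta$. By Eq.~(\ref{energy}), those with $\mathcal D(\psi_\alpha)>3\Gamma P_\alpha/\eta^3$ have mean total weight at most $2\eta$. For all other MBs, Eq.~(\ref{kill}) gives Eq.~(\ref{surv}).

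\medskip
Ref.~\cite{GK} also proposes that primary relaxation obeys a closed equation for the MB probabilities. For a time step $u$, the natural transition matrix is
\[
\mathcal T_{\alpha\beta}=\sum_{x\in\alpha,\ y\in\beta}G_\alpha(x)K_u(x,y),
\]
which does not depend on the history. Consider the true law of $B_{s+2u}$, given $B_{s+u}=\alpha$ and the entire trajectory up to age $s$. Let $\epsilon_s(u)$ be its mean relative entropy with respect to row $\alpha$ of $\mathcal T$. By data processing, $\epsilon_s(u)\le\sum_xp_s(x)D(K_u^x\|\Pi K_u^x)$. Equation~(\ref{sup}), applied to $K_u^x$, then gives $\E\epsilon_s(u)\le a_s(u)-a_s(u+t)$. Since $0\le a_s\le\Lambda$, \emph{at every age}
\begin{equation}
\frac1U\int_U^{2U}\E\epsilon_s(u)\,du\ \le\ \frac tU\,\Lambda .
\end{equation}
On time scales $U\gg t$, the MB labels thus follow a Markov chain, with an error of order $t/U$ per particle and per step.

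\sect{8. Concluding Remarks}
We have shown that a description by basis glass states follows from the master equation and detailed balance alone. It needs no threshold barrier, no spectral gap and no low temperature limit, and it survives the thermodynamic limit with exponentially many MBs. In the liquid its accuracy is set by the information lost when the observation time is doubled, and no other partition does substantially better.

The results have definite limits. Accuracy and uniqueness are measured by entropy and free energy per particle, and Eq.~(\ref{flat}) shows that the total errors cannot in general be made small. The MBs depend on $T$ and $t$. They are defined through the full propagator, so we have not given an efficient algorithm, nor shown that they form a mosaic in real space. The survival bound (\ref{surv}) is proved for the random partition and not for $B^*$. Finally, Eq.~(\ref{compl}) fixes the size of the complexity but does not decide whether it should be counted in the thermodynamic entropy of a glass.

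\end{document}
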